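# High-precision fitting in polynomial time for hypothesis classes definable over the real exponential field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikt and Mansutti showed that fitting is tractable for concept classes and piecewise polynomial classes defined over the real field. They left general real-valued classes open, and for classes involving the exponential even decidability is unknown. We show that all these problems are tractable up to an exponentially small error. Fix any loss definable in the real exponential field, possibly with the Gaussian error function. In time polynomial in $k$ and the size of a sample, a deterministic algorithm moves the sample by at most $2^{-k}$ and computes the globally optimal loss to $k$ bits. It assumes no bound on the parameters, no continuity, and no transcendence conjecture. This covers every fixed neural architecture built from sigmoid, softmax, ReLU, GELU and normalization layers. The sample can be left unchanged for every definable loss exactly when fixed formulas can be evaluated in polynomial time, as they can over the real field.

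## 1 Introduction

A first-order formula over the reals, with some variables marked as parameters, describes a family of functions. Fitting asks how well the best member of the family matches a given list of examples. Benedikt and Mansutti [4] study the complexity of this problem when the formula is fixed. Over the real field they obtain polynomial time for piecewise polynomial families, and membership in $\exists\mathbb R$ in general. Two examples show the obstacles to going further.

**Example 1 (Ellipses).** Let a hypothesis send a point of the plane to its distance from an ellipse. The total error on $n$ points is a sum of $n$ algebraic functions of five parameters. Describing the sum exactly takes $n$ further variables, and eliminating them can produce degree exponential in $n$. ◁

**Example 2 (A network with two weights).** Let $h(x)=v/(1+e^{-wx})$, with examples $(1,1)$ and $(1+2^{-N},0)$. The infimum of the total absolute error is $0$. An error of at most $1/4$ requires $h(1)\ge 3/4$ and $h(1+2^{-N})\le 1/4$. Since $|(\log h)'|\le |w|$, this forces $w<-2^N$ and $v>\frac34e^{2^N}$. So every good weight vector has exponentially many digits, and searching a box of polynomial bit size misses the optimum by a constant. ◁

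We ask two questions.

- Can the optimal loss of every fixed definable class be computed to $k$ bits in polynomial time?
- How much of this work can be done by first-order queries on the sample?

**Summary of Main Contributions.** Over the real field, the first question has a positive answer for every definable function class and every expectation class.

Over the exponential field, and in larger structures, the answer is positive for all samples that are not extremely close to a fixed nowhere dense set. Every sample can be moved into this position in polynomial time by an exponentially small perturbation. Handling all samples without perturbation is equivalent to polynomial-time evaluation of fixed formulas. These statements form Theorem 1.

For the second question we prove a normal form, valid in every o-minimal expansion of the real field. After polynomially many fixed queries, fitting becomes the minimization of sums of slices of a single Lipschitz function over the unit cube.

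**Organization.** Sections 2 and 3 cover earlier work and definitions. Section 4 states the main theorem and derives it from three ingredients, which are proved in the appendices. Section 5 applies it to function classes and networks, and Section 6 to expectation classes. Section 7 discusses its limits.

## 2 Related work

The framework comes from [4], which shows that fitting over the real field with an exact tolerance is sum-of-square-root-hard and conjectures that it lies in the counting hierarchy. That conjecture follows from the recently announced inclusion of $\exists\mathbb R$ in the counting hierarchy [21, 23]. The closest algorithm to ours is Vigneron's approximation scheme for sums of algebraic functions [25]. It is polynomial in the inverse of the relative error, so $k$ correct bits cost time exponential in $k$.

Fixed ReLU architectures can be trained in polynomial time [1, 4, 7]. For general activations, Bienstock, Muñoz and Pokutta [5] assume bounded weights and a Lipschitz loss, and their running time is also exponential in $k$. Sigmoid training is decidable under Schanuel's conjecture [19, 20], and Hankala et al. [16] relate it to the existential theory of the exponential field. Architectures definable in o-minimal structures have finite sample complexity [18, 19]. Our theorem is a computational counterpart for the standard activations.

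Several ideas in the proofs are borrowed.

- Appendix B selects points where a derivative is nearly maximal, as in proofs of the Yomdin–Gromov lemma [24].
- Coverings of semialgebraic sets by few holomorphic charts are due to Yomdin [27], Cluckers, Friedland and Yomdin [9], and Binyamini and Novikov [6]. Appendix C gives an elementary version suited to computation.
- The elimination of exp in Appendix D follows van den Dries, Macintyre and Marker [13].
- The bound on terms in Appendix D uses derivations in the manner of Ax [2]. It is related to Kaiser's growth bound for log-analytic functions [17].

## 3 Preliminaries

*Definable* means definable without parameters. Distances use the maximum norm. The precision $k$ is written in unary, and $\langle A\rangle$ is the bit size of $A$.

### 3.1 Losses and fitting problems

A *loss* over a structure $\mathfrak M$ on $\mathbb R$ is a definable function $\ell:\mathbb R^p\times\mathbb R^d\to[0,\infty)$ of an example and a parameter. A *sample* is a list $A=(a_1,\dots,a_n)$ of points of $\mathbb Q^p$. Put
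$$L_A(y)=\sum_{i=1}^n\ell(a_i,y),\qquad \operatorname{opt}(A)=\inf_{y\in\mathbb R^d}L_A(y).$$
The sample is *$\epsilon$-fittable* if $L_A(y)\le\epsilon$ for some $y$. The approximate fitting problem of [4] is the case $\ell((s,t),y)=|f(s,y)-t|$.

Example 2 shows that parameters must be output in compressed form. A *code* for $y$ is a rational tuple $q$ with $y=\sigma(q)$, where $\sigma$ is a definable map that depends only on $\ell$. The optimum may itself be too large to write down, so we cap it.

**Definition 1 ($k$-solution).** Let $L=\min(L_A,2^k)$. A *$k$-solution* for $A$ consists of a rational $v$ and a code for a parameter $y$, such that $v$ and $L(y)$ are both within $2^{-k}$ of $\inf L$.

### 3.2 Computational assumptions on structures

As in [4], $\mathfrak M$ has *fixed-formula tractable evaluation* (FFTE) if each fixed formula can be evaluated at rational tuples in polynomial time. The real field has FFTE. We assume FFTE only where we say so.

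A *presented function* is a semialgebraic function $\mathbb R^m\to\mathbb R$ given by a quantifier-free formula for its graph, with densely encoded integer polynomials.

**Fact 1 ([3, 10]).** With a bounded number of variables, the following take polynomial time: quantifier elimination over the real field, resultants, squarefree parts, and a bounded number of successive real root extractions, with the results approximated to any requested number of bits.

**Definition 2 (Approximable).** A function $F:\mathbb R^m\to\mathbb R$ is *approximable* if, in time polynomial in $k$, one can present a function within $2^{-k}$ of $F$ on $[-2^k,2^k]^m$.

A *base structure* $\mathfrak B$ is a polynomially bounded o-minimal expansion of the real ordered field by continuous approximable functions, in which $\exp|_{[0,1]}$ is definable. An expansion $\mathfrak M$ of the real ordered field is *approximable* if all its definable sets are definable in $(\mathfrak B,\exp)$ for some base structure $\mathfrak B$.

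**Example 3.** The real field, $\mathbb R_{\exp}$ and $(\mathbb R_{\exp},\operatorname{erf})$ are approximable. To see this, let
$$E(s)=\int_0^\infty e^{-t}(1+st)^{-1/2}\,dt .$$
Let $\mathfrak B$ be generated by $\exp$, $\sin$, $\operatorname{erf}$ and $E$ on $[0,1]$, extended continuously by constants.

The first three are restricted analytic functions. The last satisfies $|E^{(j)}(s)|\le C^{j+1}(j!)^2$ for $|\arg s|\le3\pi/4$. So all four are definable in the polynomially bounded o-minimal structure of multisummable series [14].

Taylor series approximate the first three. For $E$, truncate the integral at $K=O(k)$. Replace $e^{-t}$ by a Taylor polynomial, and $(1+u)^{-1/2}$ by its Taylor polynomial of degree $O(K^2)$ at $u=K/2$. Then integrate and round the coefficients.

Finally, $\operatorname{erf}(x)=1-e^{-x^2}E(x^{-2})/(x\sqrt\pi)$ for $x\ge1$, so the unrestricted error function is definable in $(\mathfrak B,\exp)$. ◁

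### 3.3 Properties of o-minimal structures

We use cell decomposition, dimension theory and definable choice freely [11]. The next two facts and two lemmas hold in any o-minimal expansion of the real field.

**Fact 2 (Distality [8]).** Let $\Delta$ be a finite set of formulas $\phi(y;a_1,\dots,a_r)$ with each $a_i$ ranging over $\mathbb R^p$. There are $m$ and finitely many definable families $(D_b)_{b\in\mathbb R^{pm}}$ with the following property. For every nonempty finite $A\subseteq\mathbb R^p$, every point $y$ lies in some $D_b$, with $b\in A^m$, on which all instances of $\Delta$ over $A$ have constant truth value.

**Fact 3 (Uniform parametrization [24]).** Let $(Y_b)$ be a definable family of nonempty subsets of a unit cube, each of dimension at most $d$. There are finitely many definable families of $C^1$ maps $(0,1)^d\to Y_b$ whose images cover $Y_b$ and whose partial derivatives are bounded independently of $b$.

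The following elementary lemmas are proved in Appendix A.

**Lemma 1 (Slopes).** For every definable $h:\mathbb R^m\to[-1,1]$ there is a nonempty closed nowhere dense definable set $Z$, outside which $h$ is $C^1$ and $|\partial_ih(x)|\le2/\operatorname{dist}(x,Z)$.

**Lemma 2 (Grids).** For every nowhere dense definable $Z\subseteq\mathbb R^m$ there is a constant $C$ with the following property. Given $M$ disjoint compact intervals on each axis, $Z$ meets at most $CM^{m-1}$ of the $M^m$ product boxes.

Now let $\mathfrak B$ be a base structure. A subset of a model of its theory is *$\mathfrak B$-closed* if it is closed under all $\mathfrak B$-definable functions. Such a subset is an elementary substructure. We write $F\langle z\rangle$ for the $\mathfrak B$-closure of $F\cup\{z\}$.

**Fact 4 ([22]).** For every $\mathfrak B$-definable function $\Phi(x,r)$ there is $N$ such that, for each $x$, either $\Phi(x,r)=0$ for all large $r$, or $r^{-N}\le|\Phi(x,r)|\le r^N$ for all large $r$.

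**Fact 5 (Valuation inequality [12, 26]).** Call $u$ *appreciable* if $1/j<u<j$ for some positive integer $j$. Let $F$ be $\mathfrak B$-closed, and let $z>0$ be such that no $z/b$ with $b\in F$ is appreciable. Then every positive element of $F\langle z\rangle$ has the form $bz^\lambda u$, where $b\in F$, the power function $x^\lambda$ is $\mathfrak B$-definable, and $u\in F\langle z\rangle$ is appreciable.

**Fact 6 ([14, Theorem B]).** The structure $(\mathfrak B,\exp)$ is o-minimal. In a model of its theory, every $\mathfrak B$-closed subset that is closed under $\exp$ and $\log$ is an elementary substructure.

In particular, approximable structures are o-minimal.

## 4 Polynomial-time fitting for definable losses

> **Takeaway.** Over an approximable structure, computing the optimal loss to high precision is no harder than evaluating fixed formulas. After an exponentially small perturbation of the sample, the evaluations it needs take polynomial time.

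**Theorem 1.** *Let $\ell$ be a loss over an approximable structure $\mathfrak M$.*

**(a)** *A deterministic algorithm, given $A$ and $k$, computes in time polynomial in $\langle A\rangle$ and $k$ a sample $A'$ within $2^{-k}$ of $A$ and a $k$-solution for $A'$.*

**(b)** *There are $r$ and closed nowhere dense definable sets $Z_j\subseteq\mathbb R^{pj}$, for $1\le j\le r$, with the following property. Let $\delta(A)$ be the least of $1$ and the numbers $\operatorname{dist}((a_{i_1},\dots,a_{i_j}),Z_j)$ with $i_1,\dots,i_j$ distinct. If $\delta(A)>0$, a $k$-solution for $A$ itself can be computed in time polynomial in $\langle A\rangle$, $k$ and $\log(1/\delta(A))$.*

**(c)** *If $\mathfrak M$ has FFTE, a $k$-solution for every $A$ can be computed in time polynomial in $\langle A\rangle$ and $k$. Conversely, if every loss over $\mathfrak M$ has such an algorithm, then $\mathfrak M$ has FFTE.*

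### 4.1 Ingredients of the proof

The first ingredient removes unbounded parameters and discontinuities. It replaces the parameter space by polynomially many charts, each named by boundedly many examples.

**Theorem 2 (Normal form).** *Let $f:\mathbb R^p\times\mathbb R^d\to[0,1]$ be definable in an o-minimal expansion of the real field. There are a Lipschitz definable function $H:\mathbb R^s\times\mathbb R^d\to[0,1]$ and, for $j$ in a finite set, definable*
$$\sigma_j:\mathbb R^{pm}\times(0,1)^d\to\mathbb R^d,\qquad c_j:\mathbb R^{pm}\times\mathbb R^p\to[0,1]^s,\qquad X_j\subseteq\mathbb R^{pm}\times\mathbb R^p,$$
*such that:*

1. *$f(a,\sigma_j(b,w))=H(c_j(b,a),w)$ whenever $(b,a)\in X_j$ and $w\in(0,1)^d$;*
2. *for every nonempty finite $A\subseteq\mathbb R^p$, the images of the maps $\sigma_j(b,\cdot)$ with $b\in A^m$ and $\{b\}\times A\subseteq X_j$ cover $\mathbb R^d$.*

The idea is to use as coordinates the $d$ outputs with the largest Jacobian determinant. Cramer's rule then controls all other outputs. See Appendix B.

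The second ingredient handles the exponential degree in Example 1. The degrees of the summands are part of its input.

**Theorem 3 (Sums).** *Fix $d$. Given $k$ and presented functions $G_1,\dots,G_n$ on $\mathbb R^d$, one can compute in polynomial time a rational $w\in(0,1)^d$ with the following property. If $g$ is $2^k$-Lipschitz and within $2^{-k}$ of $\sum_iG_i$ on $[0,1]^d$, then $g(w)\le\min_{[0,1]^d} g+8\cdot2^{-k}$.*

We list polynomially many charts. One of them contains a nearly optimal point and makes every summand holomorphic, so interpolation replaces the sum by a single polynomial. See Appendix C.

The third ingredient takes the place of Schanuel's conjecture.

**Theorem 4 (Evaluation).** *Let $h:\mathbb R^m\to[0,1]$ be definable in an approximable structure. In time polynomial in $k$ one can present a function $h_k$ such that, for $|x|\le2^k$,*
$$\inf_{|x'-x|\le2^{-k}}h(x')-2^{-k}\ \le\ h_k(x)\ \le\ \sup_{|x'-x|\le2^{-k}}h(x')+2^{-k}.$$
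*In particular, if $h$ is Lipschitz then it is approximable.*

Definable sets can be described by terms that use $\log$ but not $\exp$. Away from a nowhere dense set these terms are either zero or of moderate size, and a majority vote deals with the exceptional set. See Appendix D.

### 4.2 Proof of Theorem 1

Fix a normal form for a function $f$ definable in $\mathfrak M$. The *queries* of a sample $A$ are the values $1_{X_j}(b,a)$ and the coordinates of $c_j(b,a)$, for $b\in A^m$ and $a\in A$. There are $O(n^{m+1})$ of them.

**Proposition 1.** *Suppose we are given $A$, $k$, presented $2^k$-Lipschitz functions $\psi_1,\dots,\psi_n:\mathbb R\to\mathbb R$, and the queries of $A$ to within $2^{-K}$, for a suitable $K=O(k+\log n)$. Then in polynomial time we can compute $\inf_y\sum_i\psi_i(f(a_i,y))$ to within $2^{-k}$, and a code for a parameter attaining it to within $2^{-k}$.*

*Proof.* The queries identify the pairs $(j,b)$ with $\{b\}\times A\subseteq X_j$. For each such pair put
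$$g(w)=\sum_i\psi_i\big(H(c_j(b,a_i),w)\big).$$
By Theorem 2, the required infimum is the least of the minima of these functions on $[0,1]^d$. Choose $k'=k+O(1+\log n)$, with $k'\ge k+5$, such that each $g$ is $2^{k'}$-Lipschitz.

Theorem 4 gives a presented function $\tilde H$ within $2^{-K}$ of $H$ on the relevant box. Let $\tilde c_i$ be the given approximation to $c_j(b,a_i)$, and put $G_i(w)=\psi_i(\tilde H(\tilde c_i,w))$. For suitable $K$, the sum of the $G_i$ is within $2^{-k'}$ of $g$.

Apply Theorem 3 to each pair, evaluate the sum numerically at the returned point $w$, and keep the best. The code is $(j,b,w)$. ∎

Now take $f=\ell/(1+\ell)$. Let every $\psi_i$ be $z\mapsto\min(z/(1-z),2^k)$ on $[0,1)$, extended continuously by constants. This function is $2^{2k+2}$-Lipschitz, and
$$\min\Big(\sum_i\psi_i(f(a_i,y)),\,2^k\Big)=\min(L_A(y),2^k).$$
So Proposition 1, with $2k+2$ in place of $k$, yields a $k$-solution. It remains to answer the queries.

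**Part (c).** Under FFTE, binary search with a fixed formula answers each query. For the converse, let $\ell(a,y)$ be the indicator function of a formula $\phi(a)$. A $2$-solution for the sample $(a)$ decides $\phi(a)$.

**Part (b).** Put $r=m+1$. Separate the queries according to which indices of examples are repeated. Each query is then a value of one of finitely many definable functions $h:\mathbb R^{pj}\to[0,1]$, with $j\le r$, at a tuple of examples with distinct indices. Let $Z_j$ be the union of the sets that Lemma 1 provides for the functions on $\mathbb R^{pj}$.

Within distance $\delta(A)/2$ of such a tuple, the partial derivatives of $h$ are at most $4/\delta(A)$ in absolute value. So Theorem 4, at precision $K+\langle A\rangle+\log_2(1/\delta(A))+O(1)$, answers the query.

The functions $\min(1,\operatorname{dist}(\cdot,Z_j))$ are Lipschitz and definable, so Theorem 4 also approximates $\delta(A)$. Raising the precision step by step finds $\delta(A)$ up to a factor of two within the stated time.

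**Part (a).** Let $C$ be a constant for which Lemma 2 holds for every $Z_j$. Choose a prime $M>\max(pn,Crn^r)$ of magnitude polynomial in $n$, and put $\eta=2^{-k}/M$. For a polynomial $P$ over $\mathbb F_M$ of degree less than $pr$, form $A_P$ by adding $\eta P(l)$ to the $l$-th of the $pn$ coordinates of $A$. Here $P(l)$ is read in $\{0,\dots,M-1\}$.

For random $P$, any $j\le r$ examples of $A_P$ with distinct indices are uniformly distributed on a grid of $M^{pj}$ points with spacing $\eta$. By Lemma 2, this tuple lies within $\eta/4$ of $Z_j$ with probability at most $C/M$. There are at most $rn^r$ tuples, so some $P$ has $\delta(A_P)\ge\eta/4$.

There are only $M^{pr}$ polynomials. Approximating each $\delta(A_P)$ finds one with $\delta(A_P)\ge\eta/8$, and we apply part (b) to it. ∎

## 5 Fitting for function classes and neural networks

> **Takeaway.** Over the real field, an instance can be hard only if its tolerance agrees with the optimum to superpolynomially many bits. With exponentials, every instance is exponentially close to one that we can decide exactly.

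**Corollary 1.** *Fix a definable function class over the real field. If $\operatorname{opt}(A)\ne\epsilon$, then $\epsilon$-fittability can be decided in time polynomial in the input size and $\log(2+1/|\operatorname{opt}(A)-\epsilon|)$. For a positive instance, an algebraic parameter that fits is found within the same time.*

*Proof.* Run Theorem 1(c) for increasing $k$, starting with $2^k>\epsilon+1$, until $|v-\epsilon|>2^{1-k}$. The instance is positive exactly when $v<\epsilon$. The decoding map is a fixed semialgebraic map, so Fact 1 evaluates it. ∎

**Corollary 2.** *Fix a loss over an approximable structure. Given $A$, $\epsilon$ and $k$, one can compute in polynomial time an instance $(A',\epsilon')$ within $2^{-k}$ of $(A,\epsilon)$ and decide whether $A'$ is $\epsilon'$-fittable.*

*Proof.* Apply Theorem 1(a) with a precision $k'\ge k+3$ such that $2^{k'}>\epsilon+2$. Let $\epsilon'$ be whichever of $\epsilon$ and $\epsilon+2^{-k}$ is farther from $v$. Then $A'$ is $\epsilon'$-fittable exactly when $v<\epsilon'$. ∎

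For a concept class the optimum is an integer, so the tolerance can stay unchanged.

**Remark 1 (Networks).** By Example 3, Theorem 1(a,b) and Corollary 2 apply to any fixed computation graph built from arithmetic, comparisons, roots, $\exp$, $\log$ and $\operatorname{erf}$. This includes sigmoid and GELU networks, and transformers of fixed context length. The loss may be the absolute, squared, hinge, cross-entropy or zero-one loss. Since quantifiers are allowed, it may also be a finite worst-case loss over a ball around each input.

## 6 Fitting for expectation classes

> **Takeaway.** Allowing a probability distribution over parameters adds only a convex optimization step.

Let $f:\mathbb R^p\times\mathbb R^d\to[0,1]$ be definable in an approximable structure. Its *expectation class* consists of the functions $s\mapsto\int f(s,y)\,d\mu(y)$, where $\mu$ ranges over probability distributions.

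**Corollary 3.** *The optimal absolute error of the expectation class on a sample $(s_i,t_i)_{i\le n}$ can be computed to within $2^{-k}$, under the conditions and time bounds of each part of Theorem 1. Over the real field it can be computed in polynomial time, without perturbation, whenever $f(s,\cdot)$ is bounded for each $s$.*

*Proof.* The achievable output vectors form the convex hull of $\{(f(s_i,y))_i:y\in\mathbb R^d\}$; see [4]. By the minimax theorem, the optimal error is
$$\max_{u\in[-1,1]^n}\ \inf_y\ \sum_iu_i\big(f(s_i,y)-t_i\big).$$
The inner infimum is a concave function of $u\in\mathbb R^n$. Proposition 1 evaluates it to any precision at rational $u$, with the queries answered as in Section 4.2. For part (a), we perturb the sample once at the start. A concave function with such an oracle can be maximized over a cube to within $2^{-k}$ in polynomial time [15, Theorem 4.3.13].

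Over the real field, Fact 1 computes a rational $B>0$ bounding all $|f(s_i,y)|$. Treat $B$ as an extra coordinate of each example, and use $(f+B)/2B$ truncated to $[0,1]$. ∎

## 7 Discussion

| Class | Exact decision (earlier work) | Optimum to $k$ bits (this paper) |
|---|---|---|
| Function classes, real field | $\exists\mathbb R$; sum-of-square-root-hard | Polynomial time |
| Expectation classes, real field | $\exists\mathbb R$ | Polynomial time |
| Any loss over $\mathbb R_{\exp}$ | Decidable under Schanuel's conjecture | Polynomial time after perturbation |
| All losses over an approximable structure | — | Polynomial time after perturbation; without it iff FFTE |

We do not solve the exact decision problem, and removing either relaxation would settle a long-standing question. Removing the gap in Corollary 1 would put the sum-of-square-root problem in polynomial time. Removing the perturbation for $\mathbb R_{\exp}$ would prove FFTE for that structure, which includes comparing $e^{e^a}$ with $b$ for rational $a,b$ in polynomial time.

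As in [4], the formula is fixed. The exponent of the running time depends on it and is large. The algorithm also contains finitely many terms and constants determined by the formula. We prove that they exist, but in the presence of $\exp$ we give no procedure for finding them.

Theorem 2 holds in every o-minimal expansion of the real field. We do not know whether Theorem 1(c) does.

## A Proofs of Lemmas 1 and 2: slopes and grids

*Proof of Lemma 1.* Take a cell decomposition such that, on each open cell, $h$ is $C^2$ and every $\partial_i^2h$ has constant sign. Let $Z$ be the union of the other cells and the origin. For $x\notin Z$ put $\rho=\operatorname{dist}(x,Z)$.

The derivative $\partial_ih$ is monotone on the segment $x+(-\rho,\rho)e_i$. So on one half of the segment it keeps its sign and has absolute value at least $|\partial_ih(x)|$. Hence $\rho|\partial_ih(x)|\le2$. ∎

*Proof of Lemma 2.* A *slice* is an intersection of $Z$ with an axis-parallel affine subspace. Slices have at most $C_0$ connected components, for some constant $C_0$. We show by induction on $e$ that a slice $Y$ of dimension at most $e$ meets at most $C_eM^e$ boxes. This is clear for $e=0$.

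For $e>0$, only finitely many hyperplanes $x_i=t$ cut $Y$ in dimension $e$. Enlarge the intervals slightly, keeping them disjoint, so that their endpoints avoid these values. A box that meets $Y$ either contains a component of $Y$ or meets $Y$ on its boundary. In the second case it meets one of $2mM$ slices of dimension less than $e$. So $C_e=C_0+2mC_{e-1}$ works. Take $Y=Z$ and $e=m-1$. ∎

## B Proof of Theorem 2: the normal form

We identify Euclidean spaces with open unit cubes by semialgebraic homeomorphisms whenever convenient.

**Lemma 3.** *Let $f:\mathbb R^p\times(0,1)^d\to[0,1]$ be definable. There are integers $m,L$ and finitely many definable maps $\sigma:\mathbb R^{pm}\times(0,1)^d\to(0,1)^d$ with the following property. For every nonempty finite $A$ and every $y$, there are $\sigma$ and $b\in A^m$ such that $y$ is in the image of $\sigma(b,\cdot)$, and $f(a,\sigma(b,\cdot))$ is $L$-Lipschitz for all $a\in A$.*

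*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $\mathcal U$ consist of the $d$ coordinate functions and the functions $f(a,\cdot)$ for $a\in A$. Apply Fact 2 to the following conditions on $y$:

- $f(a,\cdot)$ is $C^1$ near $y$;
- two given $d$-tuples $u,u'$ from $\mathcal U$ are $C^1$ near $y$, and $|\det Du(y)|\le|\det Du'(y)|$.

These are instances of finitely many formulas. We obtain a set $D_b\ni y$ on which they all have constant truth value.

*Case 1: $y$ is in the interior $U$ of $D_b$.* Each $f(a,\cdot)$ is $C^1$ on a dense open set, so the first condition holds throughout $D_b$. One tuple $u$ from $\mathcal U$ maximizes $|\det Du|$ at every point of $U$. The maximum is at least $1$, because the coordinates belong to $\mathcal U$. By Cramer's rule, on $U$,
$$df(a,\cdot)=\sum_{i=1}^d\lambda_i\,du_i,\qquad|\lambda_i|\le1,\qquad\text{for every }a\in A.$$

Append to $b$ the examples that occur in $u$. The graph of $u|_U$ then belongs to one of finitely many definable families indexed by $b$. Parametrize it by Fact 3 and project to $U$. This gives maps $\gamma$ that cover $U$ and for which $u\circ\gamma$ has uniformly bounded derivatives. By the displayed identity, the same holds for every $f(a,\gamma(\cdot))$.

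*Case 2: $y\in D_b\setminus U$.* This set has dimension less than $d$. By cell decomposition, it is covered by the images of finitely many maps $h(b,\cdot):(0,1)^{d-1}\to(0,1)^d$, definable uniformly in $b$. Apply the induction hypothesis to $((b,a),y')\mapsto f(a,h(b,y'))$ and the finite set $\{b\}\times A$. Then compose with $h(b,\cdot)$ and add a dummy variable. ∎

**Lemma 4.** *Let $g:\mathbb R^q\times(0,1)^d\to[0,1]$ be definable, with every $g(z,\cdot)$ being $L$-Lipschitz. Then $\mathbb R^q$ is covered by the images of finitely many definable maps $\gamma$ on $(0,1)^q$ such that $(c,w)\mapsto g(\gamma(c),w)$ is Lipschitz.*

*Proof.* Let $z$ range over $(0,1)^q$, and use induction on $q$. The case $q=0$ is trivial. As in Case 2 above, the induction hypothesis handles any definable set of $z$ of dimension less than $q$, so we may discard such sets.

Let $\Omega$ be the open set of points near which $g$ is $C^1$. After discarding, every fibre $\Omega_z$ is dense. Together with the uniform Lipschitz bound, this makes $g$ continuous at all remaining points $(z,w)$.

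*The gradients $\nabla_zg(z,w)$, for $w\in\Omega_z$, form a bounded set for each $z$ outside a set of dimension less than $q$.* Suppose not. Then for some $i$, definable choice gives points $s(z,t)\in\Omega_z$ with $|\partial_{z_i}g(z,s(z,t))|\ge t$, for all $z$ in an open box and all $t>0$. Fix a segment in this box in direction $i$. For fixed $t$, at all but finitely many points of the segment, the chain rule gives
$$t\le\Big|\frac d{dz_i}g(z,s(z,t))\Big|+L\sum_l\Big|\frac d{dz_i}s_l(z,t)\Big|.$$
The functions differentiated on the right take values in $[0,1]$. Their number of monotone pieces is bounded independently of $t$. So the integral of the right side over the segment is bounded independently of $t$, a contradiction.

Discard the exceptional set. Let $V(z)$ consist of these gradients and the $q$ standard basis vectors. Choose definably $v_1(z),\dots,v_q(z)\in V(z)$ whose determinant has at least half the supremal absolute value. By Cramer's rule, every member of $V(z)$ is a combination of them with coefficients in $[-2,2]$.

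Pass to an open cell on which each $v_i$ is either a fixed basis vector or $\nabla_zg(z,s_i(z))$, for a $C^1$ map with $s_i(z)\in\Omega_z$. Apply Fact 3 to the graph of the bounded map
$$z\mapsto\big(s_i(z),\,g(z,s_i(z))\big)_i,$$
and let $\gamma$ be the $z$-component of one of the resulting maps. By the chain rule and the Lipschitz bound in $w$, each $v_i(\gamma(c))D\gamma(c)$ is bounded. Hence $\nabla_zg(\gamma(c),w)D\gamma(c)$ is uniformly bounded for $w\in\Omega_{\gamma(c)}$.

So $g(\gamma(c),w)$ is continuous and has bounded gradient on a dense open definable subset of the cube. A generic segment meets the complement of this subset in finitely many points. The function is therefore Lipschitz. ∎

*Proof of Theorem 2.* Take the maps $\sigma_j$ and the constant $L$ from Lemma 3. Let $X_j$ be the set of $(b,a)$ for which $f(a,\sigma_j(b,\cdot))$ is $L$-Lipschitz. This gives property 2.

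For $z=(j,b,a)$ with $(b,a)\in X_j$, put $g(z,w)=f(a,\sigma_j(b,w))$. For all other $z$, put $g(z,w)=0$. Apply Lemma 4, and rescale the domains of the maps $\gamma$ into subcubes of the unit cube at positive distance from one another.

The functions $g(\gamma(c),w)$ then combine into one function $H_0$, which is $L'$-Lipschitz for some integer $L'$. Extend it by
$$H(x)=\min\Big(1,\ \inf_{x'}\big(H_0(x')+L'|x-x'|\big)\Big).$$
Definable choice gives $c_j(b,a)$ as a preimage of $(j,b,a)$ under one of the maps $\gamma$. This gives property 1. ∎

## C Proof of Theorem 3: minimizing sums of semialgebraic functions

Put $G=\sum_iG_i$ and $\varepsilon=2^{-k}$. Here *poly* denotes a polynomial in the input size that depends only on $d$. We use the following estimate.

**Lemma 5.** *Let $h$ be holomorphic and zero-free on a polydisc of radius $\rho$ about $t^*$, with $|h|\le2^K|h(t^*)|$ and $K\ge1$. Then $|h/h(t^*)-1|\le1/10$ on the polydisc of radius $\rho/(20K)$.*

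*Proof.* The function $\log(h/h(t^*))$ vanishes at $t^*$ and has real part at most $K\ln2$. The Borel–Carathéodory inequality on complex lines through $t^*$ bounds its modulus by $2\ln2/19<0.08$ on the smaller polydisc. ∎

**Projection.** Write $w_{d+1}$ for the output variable. Let $P_{d+1}$ be the product of $w_{d+1}$ and all nonzero polynomials in the presentations. For $j=d+1,\dots,1$, write $w'=(w_1,\dots,w_{j-1})$, and let $S_j$ be the squarefree part of
$$\operatorname{Res}_z\big(P_j(w',z),\,P_j(w',2w_j-z)\big).$$
With leading coefficients taken in $w_j$, put
$$P_{j-1}=w_{j-1}(1-w_{j-1})\cdot\operatorname{lc}(P_j)\cdot\operatorname{lc}(S_j)\cdot\operatorname{Res}_{w_j}(S_j,\partial_jS_j).$$
The factor $w_{j-1}(1-w_{j-1})$ is omitted when $j=1$. All these polynomials are nonzero, and Fact 1 computes them in polynomial time.

Suppose $w'$ is complex and $P_{j-1}(w')\ne0$. Then $S_j(w',\cdot)$ has simple roots, and they are exactly the midpoints $(\xi+\xi')/2$ of roots of $P_j(w',\cdot)$. In particular, they include the roots of $P_j(w',\cdot)$. For real $w'$, they also include the real parts of those roots.

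**A nearly optimal point.** A product grid with more points per axis than the degree of a nonzero polynomial contains a point where the polynomial does not vanish. So there is a rational $w^*\in(0,1)^d$ of polynomial bit size with $g(w^*)\le\min g+\varepsilon$, at which no $P_j$ or $S_j$ with $j\le d$ vanishes.

By the standard root bounds [3], the roots of each $S_j(w^*_1,\dots,w^*_{j-1},\cdot)$ have modulus at most $2^{\rm poly}$. They are at least $2^{-\rm poly}$ away from one another and, for $j\le d$, from $w_j^*$. The algorithm does not need to know $w^*$.

**Charts.** A *chart* is a partial map $\chi:t\mapsto w$ defined successively by
$$w_j=\zeta_j(w_1,\dots,w_{j-1})\pm2^{e_j}t_j,\qquad j=1,\dots,d.$$
Here $\zeta_j$ is the $i_j$-th real root of $S_j(w_1,\dots,w_{j-1},\cdot)$, and $e_j$ is an integer with $|e_j|\le{\rm poly}$. There are polynomially many choices of the indices $i_j$, the signs and the exponents.

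**Claim.** *Some chart $\chi$ has $\chi(t^*)=w^*$ for a point $t^*\in[1,2]^d$, and has the following properties on a polydisc of radius $\rho=1/{\rm poly}$ about $t^*$. It maps the real points into $(0,1)^d$, and $G\circ\chi$ extends to a holomorphic function bounded by $2^K$, where $K={\rm poly}$.*

*Proof.* We construct $\chi_1,\dots,\chi_j$ by induction. They will be holomorphic, real at real points, and bounded by $2^{\rm poly}$ on a polydisc of radius $1/{\rm poly}$. Moreover, $P_i\circ\chi$ will be zero-free there for all $i\le j$.

Assume this for $j-1$. The function $\operatorname{lc}(S_j)\circ\chi$ is zero-free and bounded by $2^{\rm poly}$, and its modulus at the centre is at least $2^{-\rm poly}$. By Lemma 5, after dividing the radius by a polynomial, its modulus is at least $2^{-\rm poly}$ everywhere. The roots of $S_j$ therefore form holomorphic branches that are bounded by $2^{\rm poly}$ and never meet.

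Apply Lemma 5 to the differences of these branches. After shrinking again, the radius is at most $1/2$, and each difference changes by at most one tenth of its modulus at the centre.

By continuity, each branch is a root of $P_j$ everywhere or nowhere. On the real points, each branch is real everywhere or nowhere, and the real branches keep their order.

Let $\xi$ be a root of $P_j(w^*_1,\dots,w^*_{j-1},\cdot)$ nearest to $w_j^*$, and let $\zeta$ be the branch through $\operatorname{Re}\xi$. Write $w_j^*-\operatorname{Re}\xi=\pm2^et_j^*$ with $t_j^*\in[1,2]$, and put $\chi_j=\zeta\pm2^et_j$. The root bounds give $|e|\le{\rm poly}$.

Let $\xi'$ be any branch of roots of $P_j$, and let $r$ be the value of $|\chi_j-\xi'|$ at the centre. Then
$$2^e\le|w_j^*-\operatorname{Re}\xi|\le|w_j^*-\xi|\le r.$$
Consequently $|\zeta-\xi'|\le2r$ at the centre. Over the polydisc, $\chi_j-\xi'$ thus changes by at most $2r/10+r/2<r$, so it never vanishes. Hence $P_j\circ\chi$ is zero-free, which completes the induction. The factor $w_j(1-w_j)$ of $P_j$ keeps the real values of $\chi_j$ in $(0,1)$.

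The construction of bounded branches also applies at level $d+1$. The value $G_i(w^*)$ is a root of $P_{d+1}(w^*,\cdot)$. Otherwise the formula for the graph of $G_i$ would hold for a whole interval of outputs. Let $\xi$ be the branch through this value.

Every nonzero polynomial $Q$ in that formula divides $P_{d+1}$. So its leading coefficient is zero-free along $\chi$, and its roots are among the branches. Thus $Q(\chi,\xi)$ vanishes everywhere or nowhere, and has constant sign on the real points. The formula therefore holds at $(\chi(t),\xi(t))$ for all real $t$ in the polydisc, which means $G_i\circ\chi=\xi$. Summing over $i$ proves the claim. ∎

**The algorithm.** Divide $[1,2]^d$ into polynomially many cubes of side at most $2^{-d-2}\rho$, and put $q=K+k+2$. For each chart $\chi$ and each cube, do the following.

1. Compute $G\circ\chi$ to within $2^{-dq}\varepsilon/4$ on an equally spaced grid of $(q+1)^d$ points spanning the cube.
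2. Interpolate these values by a polynomial of degree at most $q$ in each variable.
3. Find a rational $t$ that minimizes the interpolant on the cube to within $\varepsilon$.
4. Keep $\chi(t)$ as a candidate if it lies in $(0,1)^d$.

Abandon the pair if $\chi$ is undefined at a required point. Evaluate $G$ at all candidates to within $\varepsilon/2$. Return the best one, rounded by at most $2^{-2k}$ to a rational point of the open cube.

Each value $G_i(\chi(t))$ requires $d+1$ successive root extractions, and these values are added only numerically. So the algorithm takes polynomial time by Fact 1.

**Correctness.** Consider the chart of the claim and a cube containing $t^*$. By Cauchy's estimate on complex lines, the Taylor polynomial of $G\circ\chi$ of degree $q$ at $t^*$ has error at most $2^{K-(d+2)q}$ on the cube.

For $q+1$ equally spaced nodes, the $i$-th Lagrange polynomial is bounded by $\binom qi$ between the extreme nodes. So the interpolation operator on the cube has norm at most $2^{dq}$. The interpolant therefore differs from $G\circ\chi$ by at most
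$$(1+2^{dq})\,2^{K-(d+2)q}+\varepsilon/4\le\varepsilon/2.$$
This cube yields a candidate with $G\le G(w^*)+2\varepsilon\le\min g+4\varepsilon$. Selecting the best candidate, passing from $G$ to $g$, and rounding each cost at most $\varepsilon$. ∎

## D Proof of Theorem 4: evaluation without transcendence bounds

It suffices to treat $(\mathfrak B,\exp)$ for a base structure $\mathfrak B$. Let $T$ be its theory.

### D.1 Continuous functions of the base structure

**Lemma 6.** *Every continuous $\mathfrak B$-definable function $h:\mathbb R^m\to\mathbb R$ is approximable.*

*Proof.* By polynomial boundedness, there is an integer $C$ such that for large $R$ and $|x|\le R$,
$$|h(x)|\le R^C,\qquad |x'-x|\le R^{-C}\ \Rightarrow\ |h(x')-h(x)|\le1/R.\tag{$*$}$$

Let $\mathcal C$ be the class of continuous, $\mathfrak B$-definable, approximable functions. It contains the generators of $\mathfrak B$ and the continuous semialgebraic functions defined over $\mathbb Q$. By $(*)$, it is closed under composition. By Fact 1, it is closed under passing from $\Phi$ to $(x,r)\mapsto\min_{|y|\le|r|}\Phi(x,y)$.

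We claim that every $\mathfrak B$-definable set has the form $\{x:\exists r\ \Phi(x,r)=0\}$ with $0\le\Phi\in\mathcal C$. This is clear for the graphs of the primitives and for $\le$. Products handle unions, and bounded minima handle projections.

For complements, take $N$ from Fact 4, applied to both $r$ and $-r$. Then $\Phi(x,\cdot)$ has no zero if and only if $(1+r^2)^N\Phi(x,r)$ is bounded away from zero. This is equivalent to $\exists s\ \Psi(x,s)=0$, where
$$\Psi(x,s)=\sup_r\frac{\max\big(0,\ 1-s^2(1+r^2)^N\Phi(x,r)\big)}{1+r^2}.$$
Restricting to $|r|\le2^k$ changes the supremum by at most $2^{-2k}$, so $\Psi\in\mathcal C$. This proves the claim.

Write the graph of $h$ as $\{(x,y):\exists r\ \Phi(x,y,r)=0\}$, and put $\delta=R^{-C}$. Taking a finite net shows that there is $\rho$ with the following property. Every $x$ with $|x|\le R$ is within $\delta$ of some $x'$ for which $\Phi(x',y,r)=0$ has a solution with $|y|,|r|\le\rho$. The infimum of such $\rho$ is a definable function of $R$, so for large $R$ we may take $\rho=R^{C'}$.

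The function $\Phi$ is positive on the compact set given by
$$|x'|\le R+1,\qquad|y|,|r|\le\rho,\qquad|y-h(x')|\ge1/R.$$
Its minimum there is definable in $R$. So for large $R$ it exceeds $2\eta$, where $\eta=R^{-C''}$.

Let $R$ be a large power of two, and let $\tilde\Phi$ be a presented function within $\eta$ of $\Phi$ on the relevant box. For $|x|\le R$, the set
$$\{y:\ \exists x',r\ \ |x'-x|\le\delta,\ \ |y|,|r|\le\rho,\ \ \tilde\Phi(x',y,r)\le\eta\}$$
is nonempty and lies within $2/R$ of $h(x)$. By Fact 1, its infimum can be presented as a function of $x$ in time polynomial in $\log R$. ∎

### D.2 Eliminating the exponential

A *log-term* is built from variables using continuous $\mathfrak B$-definable functions, $x\mapsto1/x$ and $x\mapsto\log|x|$. The last two are given the value $0$ at $0$.

**Lemma 7.** *Every set definable in $(\mathfrak B,\exp)$ is a Boolean combination of zero sets of log-terms.*

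*Proof.* Let $x,x'$ be tuples in models of $T$ at which the same log-terms vanish. By compactness, it suffices to show that they have the same type.

Let $F$ and $F'$ be the sets of values of log-terms at $x$ and $x'$. These sets are $\mathfrak B$-closed. Indeed, an element of the closure of $F$ is $h(z)$ for some $\mathfrak B$-independent tuple $z$ from $F$. Then $z$ lies in the interior $U$ of the set where $h$ is continuous. Let $\rho$ be the distance to the complement of $U$, capped at $1$. The functions $\rho h/(1+|h|)$ and $\rho/(1+|h|)$ are continuous everywhere, and their quotient at $z$ is $h(z)$.

Every $\mathfrak B$-definable set is a Boolean combination of closed definable sets, and hence of zero sets of continuous definable functions. So $t(x)\mapsto t(x')$ is a $\mathfrak B$-elementary isomorphism $\iota:F\to F'$ that preserves $\log$. By Zorn's lemma, extend it to a maximal such isomorphism between $\mathfrak B$-closed, $\log$-closed sets, and keep the same names.

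Suppose that $g\in F$ and $z=e^g\notin F$. No $z/b$ with $b\in F$ is appreciable. Otherwise $g-\log b$ would be bounded by an integer, and restricted exponentiation would put $z$ in $F$.

For positive $b\in F$, the order relation between $b$ and $z$ is that between $\log b$ and $g$. So $z$ and $e^{\iota g}$ realize corresponding cuts. By o-minimality, $\iota$ extends to $F\langle z\rangle\to F'\langle e^{\iota g}\rangle$. By Fact 5, every positive element of $F\langle z\rangle$ is $bz^\lambda u$ with $u$ appreciable, and
$$\log(bz^\lambda u)=\log b+\lambda g+\log u.$$
The logarithm is $\mathfrak B$-definable on each interval $[1/j,j]$. So both extensions are $\log$-closed and the extended map preserves $\log$. This contradicts maximality.

Thus $F$ is closed under $\exp$. Since $\iota$ preserves $\log$, it preserves $\exp$, and $F'$ is closed under $\exp$ too. By Fact 6, $F$ and $F'$ are isomorphic elementary substructures, so $x$ and $x'$ have the same type. ∎

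### D.3 Log-terms are zero or of moderate size

**Lemma 8.** *For every log-term $t$ there are a nowhere dense definable set $Z$ and a constant $C$ with the following property. If $R\ge2$, $|x|\le R$ and $\operatorname{dist}(x,Z)\ge1/R$, then either $t(x)=0$ or $R^{-C}\le|t(x)|\le R^C$.*

*Proof.* Work in a model of $T$. Take $R\ge2$ and $|x|\le R$ such that $\operatorname{dist}(x,Z)\ge1/R$ for *every* nowhere dense definable $Z$. Let
$$\mathcal O=\{z:|z|\le R^j\text{ for some }j\in\mathbb N\},\qquad\mathfrak m=\{z:|z|<R^{-j}\text{ for all }j\in\mathbb N\}.$$
We show that the values of all log-terms at $x$ lie in $\mathcal O$. Applied to $t$ and $1/t$, this gives the lemma by compactness.

*Derivations.* Let $D$ be the set of values $h(x)$ of functions definable in $T$. The point $x$ lies in no nowhere dense definable set, so $h(x)\mapsto(\partial_ih)(x)$ is a well-defined derivation $\partial_i$ of $D$.

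Lemma 1, applied to $h/\sqrt{1+h^2}$, gives $|\partial_iz|\le2R(1+z^2)^{3/2}$ for all $z\in D$. So $\partial_i$ preserves $D\cap\mathcal O$. It also preserves $D\cap\mathfrak m$. Indeed, each element there is $\pm u^2$ with $u\in D\cap\mathfrak m$, and its derivative is $\pm2u\,\partial_iu$.

*Extensions.* If $K\subseteq\mathcal O$ is $\mathfrak B$-closed and $z\in\mathcal O\setminus(K+\mathfrak m)$, then $K\langle z\rangle\subseteq\mathcal O$. To see this, write an element of $K\langle z\rangle$ as $h(z)$. Here $h$ is $\mathfrak B$-definable with parameters in $K$, and continuous on an interval $(\alpha,\beta)\ni z$ with endpoints in $K\cup\{\pm\infty\}$. Fact 4 holds in $K$ and gives $\kappa\in K$ and $N\in\mathbb N$ with
$$|h(u)|\le\kappa\Big(1+|u|+\frac1{u-\alpha}+\frac1{\beta-u}\Big)^N\quad\text{on }(\alpha,\beta).$$
At $u=z$ the right side lies in $\mathcal O$.

*Closure under logarithms.* The $\mathfrak B$-closure of $\emptyset$ consists of real numbers, so it lies in $\mathcal O$. Adjoin the coordinates of $x$ one at a time. The extension step applies each time, since $x$ is at least $1/R$ away from each graph $x_j=h(x_1,\dots,x_{j-1})$. So the $\mathfrak B$-closure of $x$ lies in $\mathcal O$.

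By the chain rule, a $\mathfrak B$-closed subset of $D$ is stable under the $\partial_i$ as soon as it contains the derivatives of a set of generators. Here we use that definable functions are $C^1$ near independent tuples. Hence there is a maximal $\mathfrak B$-closed set $K\subseteq D\cap\mathcal O$ that contains $x$ and is stable under the $\partial_i$. Since $K$ is a field inside $\mathcal O$, we have $K\cap\mathfrak m=\{0\}$.

Let $b\in K$ be positive, and put $z=\log b$. Then $|z|\le b+1/b$, so $z\in\mathcal O$. Also $\partial_iz=\partial_ib/b\in K$. If $z\notin K+\mathfrak m$, then $K\langle z\rangle$ contradicts maximality. So $z=\kappa+u$ with $\kappa\in K$ and $u\in\mathfrak m$, and
$$\partial_iu=\partial_iz-\partial_i\kappa\in K\cap\mathfrak m=\{0\}\qquad\text{for all }i.$$
A definable function representing $u$ is therefore constant on an open cell containing $x$. So $u$ is a real number. As it lies in $\mathfrak m$, it is zero.

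Thus $K$ is closed under $\log$, and it contains the values of all log-terms at $x$. ∎

### D.4 Completing the proof

**Sets, away from an exceptional set.** Let $X\subseteq\mathbb R^m$ be definable, and describe it by Lemma 7. Choose $Z$ and $C$ such that Lemma 8 holds for all subterms in the description. Call $x$ *$k$-regular* if $|x|\le2^k$ and $\operatorname{dist}(x,Z)\ge2^{-k}$.

By induction on subterms, we can present a function within $2^{-K}$ of each subterm at all $k$-regular points, in time polynomial in $k$ and $K$.

- For a continuous $\mathfrak B$-definable function, use Lemma 6 and $(*)$.
- For an inverse or a logarithm, the argument is either zero or has modulus in $[2^{-Ck},2^{Ck}]$. Comparing a sufficiently good approximation with $2^{-Ck-1}$ in absolute value separates the two cases. In the second case both operations lose only $O(k)$ bits of accuracy. The logarithm is approximated by Taylor polynomials on $O(k)$ dyadic intervals.

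The same comparison decides which terms vanish. We obtain, in time polynomial in $k$, a semialgebraic set $X_k$ that agrees with $X$ at all $k$-regular points.

**Sets, by majority vote.** Fix an integer $M$ greater than twice the constant of Lemma 2 for $Z$. Put $\eta=2^{-k}/M$, and choose $k'=k+O(1)$ with $2^{-k'}\le\eta/4$. Let $X'_k$ be the set of $x$ such that more than half of the grid $x+\eta\{0,\dots,M-1\}^m$ lies in $X_{k'}$. This is a Boolean combination of boundedly many translates of $X_{k'}$.

If $|x|\le2^k$, Lemma 2 shows that more than half of the grid is $k'$-regular. So $X'_k$ agrees with $X$ at $x$ whenever the ball of radius $2^{-k}$ about $x$ lies inside $X$ or is disjoint from $X$.

**Functions.** Apply this construction to $X=\{(x,y):y<h(x)\}$, with $k\ge1$. For $|x|\le2^k$ put
$$h_k(x)=\sup\{y\in[-1,2]:(x,y)\in X'_k\},$$
and put $h_k=0$ elsewhere.

If $y$ is below the lower bound in Theorem 4, then the ball of radius $2^{-k}$ about $(x,y)$ lies inside $X$. If $y$ is above the upper bound, that ball is disjoint from $X$. So $h_k(x)$ lies between the two bounds. By Fact 1, $h_k$ can be presented in time polynomial in $k$. ∎
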